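# Fission and self-binding thresholds of dipolar quantum droplet vortex states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the fission and evaporation boundaries for large self-bound dipolar droplets with $N$ atoms and a vortex of charge $s$ along the polarization axis. Both follow from matching upper and lower bounds on the extended Gross-Pitaevskii energy. The energy released by fission into two equal vortex-free droplets, which is positive in existing benchmark calculations, becomes negative for large droplets of every charge. For large $s$ it changes sign at $N\propto s^7\sqrt{\ln s}$, while self-binding requires only $N\propto s$. We obtain exact expressions for both coefficients. Beyond the fission threshold more than half of the atoms stay together for all time, even if cylindrical symmetry is broken.

## I. Introduction

A condensate of magnetic atoms can bind itself when the dipole-dipole interaction (DDI) exceeds the contact repulsion. The resulting filament-shaped droplets have been observed with dysprosium and erbium [1,2]. Quantum fluctuations prevent their collapse, and they are modelled by the extended Gross-Pitaevskii equation (EGPE) [3]. The existence of EGPE ground states above a critical atom number has been proved [4].

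Less is known about droplets with a vortex along their axis [5,6]. In the simulations of Cidrim *et al.* [5], a singly charged droplet split in two at $N=10^4$, while at $N=10^5$ the vortex line bent instead. Lee, Baillie and Blakie [7] developed an accurate numerical method for these states and mapped the self-bound region for $s=0,1$. They also computed the fission energy for $s=1$. It was positive in every case considered, up to $N=10^5$, although a Gaussian ansatz and an early version of Ref. [5] had given negative values. This leaves open whether a dipolar vortex droplet is ever energetically protected against fission. Later reports of stable dipolar vortex droplets concern other settings, such as a vortex perpendicular to the dipoles or a spinor condensate [8].

Without DDIs, existence of vortex minimizers is known [9], and liquid-drop estimates indicate that surface tension suppresses fission at large $N$ [10,11]. We use the same balance of energies, but the DDI controls the droplet shape and changes the scaling. The closest rigorous results are for uniformly magnetized domains with a sharp boundary and no vortex. Knüpfer and Nolte [12] found that the minimal energy at volume $V$ scales as $V^{5/7}(\ln V)^{1/7}$. Knüpfer and Stantejsky [13] derived the limiting one-dimensional functional, assuming bounded rescaled support.

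In this paper we determine the EGPE vortex energy for $s=O(N^{1/7}(\ln N)^{-1/14})$, which is the range where the fission energy changes sign. We then obtain the fission threshold, a dynamical bound on fragmentation, and the largest self-bound charge. The vortex-free limit is the EGPE counterpart of Refs. [12,13]. We prove it because the fission energy requires it, and the new content is the dependence on the vortex. All results are analytic.

In Sec. II we introduce the formalism. In Sec. III we solve a reduced problem for a slender hollow droplet and use it to bound the energy from above. The matching lower bound is derived in Sec. IV. The main results are given in Sec. V, and we conclude in Sec. VI.

## II. Formalism

### A. Extended Gross-Pitaevskii energy

As in Ref. [7] we set $\hbar$, the atomic mass and the dipole length $a_{dd}$ to one. In free space the energy is

$$E=\int d\mathbf x\left[\tfrac12|\nabla\Psi|^2+\tfrac12(g_s|\Psi|^2+g_{dd}\Phi)|\Psi|^2+\tfrac25\gamma_{\rm QF}|\Psi|^5\right].\tag{1}$$

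Here $\Phi$ is obtained from $|\Psi|^2$ by the Fourier multiplier $3k_z^2/k^2-1$. The couplings are $g_{dd}=4\pi$, $g_s=4\pi/\epsilon_{dd}$ and $\gamma_{\rm QF}=\frac4{3\pi^2}g_s^{5/2}(1+\frac32\epsilon_{dd}^2)$. We fix any $\epsilon_{dd}>1$.

### B. Reduced formulation

Let $g=g_{dd}-g_s$, $n_0=(5g/6\gamma_{\rm QF})^2$, $\xi=(gn_0)^{-1/2}$ and $\Psi(\mathbf x)=\sqrt{n_0}\,u(\mathbf x/\xi)$. Then $N=N_0m$ and $E=n_0\xi\,\mathcal E$, where $m=\int|u|^2$ and

$$\mathcal E[u]=\int\left(\tfrac12|\nabla u|^2-\tfrac12|u|^4+\tfrac13|u|^5\right)+\tfrac\beta2D[|u|^2],\tag{2}$$

$$N_0=\frac{8(1+\frac32\epsilon_{dd}^2)}{5\pi^2(\epsilon_{dd}-1)^{5/2}},\qquad\beta=\frac3{1-\epsilon_{dd}^{-1}}.$$

The nonlocal term has two equivalent forms,

$$D[n]=\int\frac{d\mathbf k}{(2\pi)^3}\frac{k_z^2}{k^2}|\tilde n|^2=\min\left\{\int|\mathbf H|^2:\nabla\cdot\mathbf H=\partial_zn\right\}.\tag{3}$$

Let $E_s(m)$ be the infimum of $\mathcal E$ over states $u=\psi(\rho,z)e^{is\phi}\in H^1$ with real $\psi$ and $\int|u|^2=m$. It is nondecreasing in the integer $s\ge0$. Spreading the atoms out shows that $E_s\le0$. The fission energy of Ref. [7], extended to any charge, is

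$$\Delta_s(m)=E_s(m)-2E_0(m/2).\tag{4}$$

Write $f=|u|$, $n=f^2$ and $W(f)=\frac16f^2(1-f)^2(1+2f)$. The excess over the bulk energy is a sum of three nonnegative terms,

$$F\equiv\mathcal E+\tfrac m6=\underbrace{\int\left[\tfrac12|\nabla f|^2+W(f)\right]}_{F_{\rm surf}}+\underbrace{\tfrac12\int\left(|\nabla u|^2-|\nabla f|^2\right)}_{F_{\rm rot}}+\underbrace{\tfrac\beta2D[n]}_{F_{\rm dip}}.\tag{5}$$

For a state of charge $s$ we have $F_{\rm rot}=\int s^2n/2\rho^2$. The surface tension is

$$\sigma=\int_0^1\sqrt{2W}\,df=\frac{3+\sqrt3}{35}.$$

With $\Lambda=\frac17\ln m$, we define radial, axial and energy scales by

$$R=\left(\frac{4\sigma m^2}{\pi^2\beta\Lambda}\right)^{1/7},\qquad L=\frac m{\pi R^2},\qquad U=2\pi\sigma RL=\frac{\pi\beta\Lambda R^4}{2L}.\tag{6}$$

Thus $U=2\sigma m/R\propto m^{5/7}(\ln m)^{1/7}$ and $\ln(L/R)/\Lambda\to1$. All limits are taken as $m\to\infty$ unless stated otherwise.

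### C. Existence of stationary states

*If $E_s(m)<0$, the infimum is attained, and so gives a stationary EGPE state.*

The proof uses the standard method of Ref. [14], as in Refs. [4,9]. A minimizing sequence $u_i$ is bounded in $H^1$ by Eq. (5), and $\int|u_i|^4\ge-2\mathcal E[u_i]$ stays away from zero. By Lions' lemma [14] some unit ball retains a fixed number of atoms. Cylindrical symmetry keeps this ball within a bounded distance of the axis. After axial translations, a subsequence therefore converges weakly and almost everywhere to some $u\ne0$ of charge $s$.

Put $r_i=u_i-u$. In $L^2$ we have $|r_i|^2\to0$ weakly and $ur_i\to0$ strongly. Together with the Brezis-Lieb lemma [15], this gives $\mathcal E[u_i]=\mathcal E[u]+\mathcal E[r_i]+o(1)$ as $i\to\infty$.

An isotropic dilation of volume by $\lambda>1$ multiplies the kinetic energy by $\lambda^{1/3}$ and all other terms by $\lambda$. Hence $\mathcal E[v]>\|v\|_2^2E_s(m)/m$ for any state $v$ of charge $s$ with $0<\|v\|_2^2<m$. Applying this to $u$ and $r_i$ gives a contradiction unless $\|u\|_2^2=m$. So $u$ is a minimizer.

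## III. Slender droplet representation

### A. Radial treatment

Consider saturated liquid filling the annulus $Ra<\rho<Rb$. Its area is $\pi R^2A$, with $A=b^2-a^2$. Its surface and rotational energy per unit length is $2\pi\sigma R[a+b+\alpha\ln(b/a)]$, with $\alpha=s^2/2\sigma R$. We therefore define $h_0(A)=\sqrt A$ and, for $\alpha>0$,

$$h_\alpha(A)=\min_{b^2-a^2=A}\left[a+b+\alpha\ln(b/a)\right].\tag{7}$$

The minimum occurs at $a^{-1}-b^{-1}=\alpha^{-1}$. In terms of $\tau=\ln(b/a)$,

$$\begin{aligned}a&=\alpha(1-e^{-\tau}),&b&=\alpha(e^\tau-1),\\A&=4\alpha^2\sinh\tau\,(\cosh\tau-1),&h_\alpha&=\alpha(2\sinh\tau+\tau).\end{aligned}\tag{8}$$

This gives $h_\alpha'(A)=[4\alpha(\cosh\tau-1)]^{-1}$. So $h_\alpha$ is increasing and concave, with $h_\alpha(0)=0$. It follows that $h_\alpha$ is subadditive, and $h_\alpha(A)/A$ decreases from $\infty$ to $0$. For $A>0$ and $0<\alpha<\alpha'$,

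$$\sqrt A<h_\alpha<h_{\alpha'}\le(\alpha'/\alpha)h_\alpha,\tag{9}$$

and $h_\alpha\to h_0$ as $\alpha\to0$.

### B. Axial treatment

With $\zeta=z/L$, the reduced problem is

$$J_\alpha(M)=\inf\left\{\int\left[h_\alpha(A)+\tfrac12A'^2\right]d\zeta:\ A\ge0,\ \int A\,d\zeta=M\right\},\qquad j(\alpha)\equiv J_\alpha(1).\tag{10}$$

For $\alpha=0$ this is the functional of Ref. [13], up to scaling. Its solution for every $\alpha$ is

$$J_\alpha(M)=\min_{\mu>0}[\mu M+\Sigma(\mu)],\qquad\Sigma(\mu)=2\int_0^{A_\mu}\sqrt{2[h_\alpha(A)-\mu A]}\,dA,\tag{11}$$

where $A_\mu$ is the positive root of $h_\alpha(A)=\mu A$.

To prove this, take any profile and choose $\mu$ so that $A_\mu=\max A$. Then $h_\alpha-\mu A\ge0$ along the profile, and

$$h_\alpha-\mu A+\tfrac12A'^2\ge\sqrt{2(h_\alpha-\mu A)}\,|A'|.$$

Integration bounds the energy below by $\mu M+\Sigma(\mu)$. This expression diverges as $\mu\to0$ and as $\mu\to\infty$, and $M=-\Sigma'(\mu)$ at its minimum. The single-humped solution of $A'^2=2(h_\alpha-\mu A)$ has integral $-\Sigma'(\mu)$ and gives equality. It has compact support because $h_\alpha\ge\sqrt A$.

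Equation (11) shows that $J_\alpha(M)/M$ is nonincreasing. Evaluating Eq. (9) on the optimal profiles shows that $j$ is continuous and strictly increasing on $[0,\infty)$. For $\alpha=0$ we find $\Sigma=(\sqrt2\pi/4)\mu^{-5/2}$, so that

$$J_0(M)=j(0)M^{5/7},\qquad j(0)=\tfrac75\left(\tfrac{5\sqrt2\pi}8\right)^{2/7}=1.8743\ldots\tag{12}$$

The fission threshold will be set by the unique root $\alpha_*$ of

$$j(\alpha_*)=2^{2/7}j(0)=2.2848\ldots,\qquad0.038<\alpha_*<0.048.\tag{13}$$

The bounds on $\alpha_*$ follow from two comparisons.

*Lower limit.* The $\alpha=0$, $M=1$ profile has $\mu=5j(0)/7$ and length $\sqrt2\pi\mu^{-3/2}\approx2.868$. The mean of $\sqrt A$ over this length is $3/(4\mu)\approx0.5602$. The function $h_\alpha$ is concave in $\sqrt A$, since $dh_\alpha/d\sqrt A=\sqrt{\coth(\tau/2)}$. Jensen's inequality and the choice $a=\alpha$ in Eq. (7) then give $j(0.038)<j(0)+0.407<2.282$.

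*Upper limit.* The slope $d\ln h_\alpha/d\ln A=\sinh\tau/(2\sinh\tau+\tau)$ is increasing, and equals $2/5$ at $\tau\approx2.1773$. Evaluating Eq. (8) there gives $h_\alpha\ge cA^{2/5}$ with $c=2.11\alpha^{1/5}$. Equation (11) for this power law yields $j\ge\sqrt2\,3^{1/3}c^{5/6}$, so $j(0.048)>2.29$.

### C. Variational solution

Suppose that $s^2/2\sigma R\to\alpha\in(0,\infty)$. We construct states with

$$\limsup F/U\le j(\alpha).\tag{14}$$

Fix a small $\delta>0$. Take the optimal profile for $M=1$ and replace $\tau(\zeta)$ by $\max(\tau-\delta,0)$. The radii $a(\zeta)$ and $b(\zeta)$ are now Lipschitz. Both $h_\alpha(A)$ and $|A'|$ decrease pointwise, because $A$ is convex and increasing in $\tau$. Also $\int A\to1$ as $\delta\to0$.

Choose a monotone Lipschitz function $G$ that rises from $0$ to $1$ over a finite interval starting at the origin, with $\int[\frac12G'^2+W(G)]\le\sigma+\delta$. Our trial state is the hollow spindle

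$$\psi=G\big(\min\{\rho-Ra(z/L_1),\ Rb(z/L_1)-\rho\}\big),\tag{15}$$

with $L_1$ fixed by normalization. Its line density is

$$\mathcal N(z)=2\pi R(a+b)\int_0^{R(b-a)/2}G^2.$$

Hence $L_1/L\to1/\int A$. Moreover $L_1\mathcal N'/\pi R^2\to A'$ boundedly and almost everywhere.

The interfaces have slope $O(R/L)$. Per unit length, $F_{\rm surf}$ is therefore at most $[1+o(1)]2\pi R(a+b)(\sigma+\delta)$, and $F_{\rm rot}$ is at most $\pi s^2\ln(b/a)$.

For the DDI, let $\mathcal N(\rho,z)$ be the line density inside radius $\rho$. In Eq. (3) use the field that vanishes for $\rho>L$ and otherwise is

$$H_z=\frac{\mathcal N(z)}{\pi L^2},\qquad H_\rho=\frac{\partial_z\left[\mathcal N(\rho,z)-\mathcal N(z)\rho^2/L^2\right]}{2\pi\rho}.$$

We have $|\partial_zn|\le C(R/L)|\partial_\rho n|$ and $\int|\partial_\rho n|\,d\rho\le2$, so $|\partial_z\mathcal N(\rho,z)|=O(\rho R/L)$. Thus $H_z$, and $H_\rho$ within a radius $O(R)$ containing the droplet, contribute $O(R^4/L)=o(U)$. Integrating $H_\rho^2$ over the remaining region gives

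$$D\le\frac{\ln(L/R)}{2\pi}\int\mathcal N'^2dz+o(U).$$

By Eq. (6), the three terms of $F/U$ add to at most the functional in Eq. (10), up to errors that vanish as $m\to\infty$ and then $\delta\to0$. This proves Eq. (14).

## IV. Lower bound on the energy

We now consider any sequence of states with $F=O(U)$. No symmetry or bound on the support is assumed unless stated.

### A. Local terms

For a set $\Omega$, let $P[\Omega]$ be the integral over $z$ of the perimeters of its horizontal slices. Following Modica [16], the coarea formula gives

$$F_{\rm surf}\ge\int\sqrt{2W(f)}\,|\nabla_\perp f|=\int_0^\infty\sqrt{2W(t)}\,P[\{f>t\}]\,dt.$$

Put $\eta=R^{-1/8}$. There is then a level $t\in(\eta,1-\eta)$ for which $\Omega=\{f>t\}$ has $\sigma P[\Omega]\le[1+o(1)]F_{\rm surf}$.

Since $f\sqrt W\ge f^2|1-f|/\sqrt6$, we have $|n-1_\Omega|\le5\eta^{-2}f\sqrt W$ everywhere. The Cauchy-Schwarz inequality gives $\|n-1_\Omega\|_1\le5\eta^{-2}\sqrt{mF}=O(mR^{-1/4})$. In particular,

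$$\sigma P[\Omega]\le F_{\rm surf}+o(U),\qquad\|n-1_\Omega\|_1=o(m).\tag{16}$$

For vortex states with $s^2/2\sigma R\to\alpha>0$ we also remove a thin core. Let $\rho_0=R^{15/16}$. The volume of $\Omega\cap\{\rho<2\rho_0\}$ is at most

$$8\rho_0^2F_{\rm rot}/s^2+O(mR^{-1/4})=O(mR^{-1/8}).$$

So for some $\rho_1\in(\rho_0,2\rho_0)$, the cylinder $\rho=\rho_1$ meets $\Omega$ in an area $O(mR^{-17/16})=o(U)$. Replacing $\Omega$ by $\Omega\cap\{\rho>\rho_1\}$ preserves Eq. (16), and gives

$$\int_\Omega\frac{s^2}{2\rho^2}\le F_{\rm rot}+\frac{s^2}{2\rho_0^2}O(mR^{-1/4})=F_{\rm rot}+o(U).$$

Almost every slice of $\Omega$ is now a finite union of annuli. Let $\pi R^2S(\zeta)$ be its area. Equations (7) and (9), with subadditivity, give

$$\int h_\alpha(S)\,d\zeta\le(F_{\rm surf}+F_{\rm rot})/U+o(1).\tag{17}$$

### B. DDI term

We resolve the DDI over discs of all positions and sizes, adapting the decomposition of the Coulomb potential by Fefferman and de la Llave [17]. A *window* $w$ is a disc in the $xy$ plane with centre $\mathbf y$ and radius $r$. The radius ranges from $r_1=R\Lambda$ to $r_2=L/\Lambda$. Define

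$$\langle X\rangle=\frac1{\Lambda'}\int_{r_1}^{r_2}\frac{dr}r\int\frac{d\mathbf y}{\pi r^2}X_w,\qquad\Lambda'=\ln\frac{r_2}{r_1}=[1+o(1)]\Lambda.$$

The windows covering any given point have total weight one. At height $z=L\zeta$, let $\pi R^2A_w(\zeta)$ be the integral of $n$ over $w$, and let $\pi R^2S_w(\zeta)$ be the area of $\Omega$ within $w$. Then $M_w=\int A_w\,d\zeta$ satisfies $M_w\le1$ and $\langle M_w\rangle=1$.

The Fourier transform $\varphi$ of the unit disc obeys $|\varphi|\le\pi$ and $\int_0^\infty t\varphi(t)^2dt=2\pi^2$. Hence

$$\Gamma(k_\rho)\equiv\frac1\pi\int_{r_1}^{r_2}r\varphi(rk_\rho)^2dr\le\min\left\{\frac{2\pi}{k_\rho^2},\frac{\pi r_2^2}2\right\},$$

which implies $k^2\Gamma\le2\pi(1+r_2^2k_z^2/4)$. Inserting this bound on $k^{-2}$ into Eq. (3), and using Plancherel's theorem in $\mathbf y$, gives

$$\frac{F_{\rm dip}}U\ge\frac{\Lambda'}{2\Lambda}\langle Q[A_w]\rangle,\qquad Q[A]=\int\frac{dk}{2\pi}\frac{k^2|\tilde A|^2}{1+\varepsilon^2k^2},\qquad\varepsilon=\frac1{2\Lambda}.\tag{18}$$

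Let $B$ be the convolution of $A$ with the probability density $e^{-|\zeta|/\varepsilon}/2\varepsilon$. In Fourier space one checks that

$$Q[A]=\int\left[B'^2+\varepsilon^{-2}(A-B)^2\right]d\zeta.$$

Define $q_w=(A_w-B_w)^2+|A_w-S_w|$. Equations (16) and (18) give

$$\left\langle\int q_w\,d\zeta\right\rangle\le\varepsilon^2\langle Q\rangle+\frac{\|n-1_\Omega\|_1}m\to0.\tag{19}$$

Next apply the planar isoperimetric inequality to the part of each slice of $\Omega$ inside $w$. On averaging, the boundary inside the windows contributes $P[\Omega]$. The window edges contribute at most $2|\Omega|/r_1=o(U)$. Therefore

$$\left\langle\int\sqrt{S_w}\,d\zeta+\tfrac12Q[A_w]\right\rangle\le F/U+o(1).\tag{20}$$

### C. Axial inequality

Fix $\alpha\ge0$, $0<\delta<1$ and $0<p\le1$, and put $\lambda=J_\alpha(p)/p$. Call a window *light* if $\int_IA_w\,d\zeta\le p$ for every interval $I$ of length $1/\delta$. We claim that every light window satisfies

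$$\lambda M_w\le(1+\lambda\sqrt{2\delta})\int h_\alpha(S_w)\,d\zeta+\tfrac12Q[A_w]+C\int q_w\,d\zeta,\tag{21}$$

where $C$ depends only on $\alpha$, $\delta$ and $p$.

To prove this, drop the label $w$ and set $X=\max(B-\delta,0)$. Since $\int B\le1$, each component of $\{X>0\}$ has length at most $1/\delta$. Since $B$ is an average of translates of $A$, the integral of $X$ over each component is at most $p$. Applying Eq. (10) to each component, and using that $J_\alpha(M)/M$ is nonincreasing, gives

$$\lambda\int X\le\int h_\alpha(X)+\tfrac12Q.\tag{22}$$

Now let $d=|S-B|$ and distinguish two cases.

1. Where $d\le\delta$, we have $X\le S$ and $S-X\le\min(S,2\delta)\le\sqrt{2\delta}\,h_\alpha(S)$.
2. Where $d>\delta$, either $|A-S|\ge d/2$ or $|A-B|\ge d/2$, so $d\le4q/\delta$. Here $S\le X+2d$. Also $h_\alpha(X)\le h_\alpha(S+d)\le h_\alpha(S)+d\,h_\alpha(\delta)/\delta$.

Since $A\le S+q$, both cases give

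$$h_\alpha(X)\le h_\alpha(S)+Cq,\qquad A\le X+\sqrt{2\delta}\,h_\alpha(S)+Cq.$$

Together with Eq. (22), these prove Eq. (21).

Average Eq. (21) with $\alpha=0$ over the light windows. Equations (12), (19) and (20) yield

$$\langle M_w1_{\rm light}\rangle\le\left[\frac{p^{2/7}}{j(0)}+\sqrt{2\delta}\right]\frac FU+o(1).\tag{23}$$

For $p=1$ every window is light. Letting $\delta\to0$ proves, for arbitrary states, that

$$\liminf F/U\ge j(0).\tag{24}$$

### D. Vortex states

Now let the states have charge $s$, with $s^2/2\sigma R\to\alpha>0$. We first show that the atoms cannot spread into wide rings. Let $T(\rho)$ be the fraction of atoms outside radius $\rho$, and let $r(\gamma)=r_1(r_2/r_1)^\gamma$ for a small fixed $\gamma>0$.

By cylindrical symmetry, a window with $|\mathbf y|\ge Kr$ and $K\ge2$ has $M_w\le1/K$. It is therefore light for $p=1/K$ and every $\delta$. Points with $\rho>(K+1)r$ are covered only by such windows. For $r\le r(\gamma/2)$ and large $m$ we have $(K+1)r\le r(\gamma)$, and these radii carry weight $\gamma/2$. Equation (23) with $\delta\to0$ then gives

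$$\tfrac\gamma2\limsup T(r(\gamma))\le CK^{-2/7},$$

with $C$ independent of $K$. Letting $K\to\infty$ shows that $T(r(\gamma))\to0$.

Consider the windows with $r\ge r(2\gamma)$ and $|\mathbf y|\le r-r(\gamma)$. Each contains the disc $\rho<r(\gamma)$, so $M_w\to1$ uniformly. Their total weight tends to $1-2\gamma$. Average Eq. (21) with $p=1$ over these windows, using $S_w\le S$. Equations (17)–(19) give

$$(1-2\gamma)j(\alpha)\le\left[1+j(\alpha)\sqrt{2\delta}\right]F/U+o(1).$$

Letting $\gamma,\delta\to0$, we obtain

$$\liminf F/U\ge j(\alpha).\tag{25}$$

## V. Results

### A. Droplet energy and fission

**Result 1.** *If $m\to\infty$ and $s^2/2\sigma R\to\alpha\in[0,\infty)$, then*

$$E_s(m)=-\frac m6+[j(\alpha)+o(1)]U,\qquad\frac{\Delta_s(m)}U\to j(\alpha)-2^{2/7}j(0).\tag{26}$$

For $\alpha>0$ the first statement follows from Eqs. (14) and (25). For $\alpha=0$ the lower bound is Eq. (24). The upper bound follows by raising $s$ until the limit is some $\alpha'>0$, and then letting $\alpha'\to0$. The second statement follows from $U(m/2)/U(m)\to2^{-5/7}$. Because Eq. (24) assumes no symmetry, the limit is unchanged if the fragments may take any shape.

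**Result 2.** *For every fixed charge, the fission energy is negative for all sufficiently large $N$, with*

$$\Delta_s(m)=-\left[(2^{2/7}-1)j(0)+o(1)\right]U.\tag{27}$$

*More generally, $\Delta_s(m)<0$ exactly when $s$ is below a threshold $s_f(m)$, and*

$$\frac{s_f(m)^2}{2\sigma R}\to\alpha_*.\tag{28}$$

This follows from Eqs. (13) and (26), because $\Delta_s$ is nondecreasing in $s$ and $j$ is strictly increasing. At the threshold $\Lambda/\ln s\to1$. Inverting Eq. (28) for large $s$ therefore gives the atom number needed to suppress fission,

$$N_f(s)=[1+o(1)]\,\frac{\pi N_0}2\sqrt{\frac\beta\sigma}\,\frac{s^7\sqrt{\ln s}}{(2\sigma\alpha_*)^{7/2}}.\tag{29}$$

The positive values found in Ref. [7] are consistent with these results. For $s=1$, $N=10^5$ and $\epsilon_{dd}^{-1}=0.25$, Eq. (6) gives $s^2/2\sigma R\approx0.19$, which is well above $\alpha_*$. Applying Eq. (28) at $s=1$ suggests a sign change at $N\sim10^7$–$10^8$ for $\epsilon_{dd}^{-1}=0.25$–$0.5$. That figure is an extrapolation, since we have not bounded the finite-size corrections.

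### B. Dynamics

A comparison of stationary energies does not by itself control the evolution. Equation (23) does, because it holds for arbitrary states.

**Result 3.** *Let $s^2/2\sigma R\to\alpha\in[0,\infty)$ and fix*

$$0<p<[j(0)/j(\alpha)]^{7/2}.\tag{30}$$

*There is a constant $K$ with the following property. Consider solutions of the three-dimensional time-dependent EGPE that conserve atom number and energy, with $\mathcal E\le E_s(m)+o(U)$. For large $m$, at every time more than $pm$ of the norm lies in a single vertical cylinder of radius $L/\Lambda$ and length $KL$.*

To prove this, use Eq. (30) to choose $\delta$ with $[p^{2/7}/j(0)+\sqrt{2\delta}]\,j(\alpha)<1$, and put $K=1/\delta$. Suppose the claim failed along a sequence of atom numbers and times. Every window would then be light, so the left side of Eq. (23) would equal one. But $F/U\le j(\alpha)+o(1)$ by Result 1, which is a contradiction.

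The bound in Eq. (30) exceeds $1/2$ precisely when $\alpha<\alpha_*$. In this regime the droplet can never separate into two distant halves, whatever instability develops. At fixed charge the bound equals one, so only a vanishing fraction of the atoms can escape. The vortex line may still bend, as seen in Ref. [5], or leave the droplet.

### C. Self-binding

The evaporation boundary lies at much larger charge and is governed by thin rings. Let $\mathcal E_2[v]$ be the functional (2) for real functions on a plane containing the $z$ axis. Its nonlocal term $D_2$ is the two-dimensional version of Eq. (3). With $\nu=\int v^2$, define

$$\theta^2=\frac1{2\pi^2}\sup_{v\ne0}\frac{-\mathcal E_2[v]}{\nu^3}.\tag{31}$$

**Result 4.** *We have $0<\theta<\infty$. The largest charge $s_b(m)$ for which $E_s(m)<0$ satisfies $s_b(m)/m\to\theta$. Equivalently, the critical atom number for self-binding is*

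$$N_b(s)=[1+o(1)]\,N_0s/\theta\qquad(s\to\infty).\tag{32}$$

*Properties of $\theta$.* For $|\delta|<1$, form $\mathcal E_2^\delta$ by multiplying the quartic term of $\mathcal E_2$ by $1+\delta$ and all other terms by $1-\delta$. Let $\Theta(\delta)=\sup(-\mathcal E_2^\delta/\nu^3)$.

The inequality $\int v^4\le C\nu\int|\nabla v|^2$ shows that $\mathcal E_2^\delta\ge0$ for small $\nu$. The quartic and quintic terms together are always at least $-C\nu$. So $\Theta$ is finite. It is a supremum of affine functions of $\delta$, hence convex and continuous.

To see that $\theta>0$, stretch a smooth bump $0\le v\le1$ by $l$ horizontally and $l^2$ vertically. The quartic and quintic terms give a negative multiple of $l^3$, and the others are $o(l^3)$.

*Binding for $s\le\theta'm$ with $\theta'<\theta$.* Choose a smooth compactly supported $v$ with $\mathcal E_2[v]+2\pi^2\theta'^2\nu^3<0$. The ring

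$$\psi=\sqrt{\rho_c/\rho}\;v(\rho-\rho_c,z),\qquad\rho_c=m/2\pi\nu,$$

has $\int|u|^2=m$. Curls of test functions are dense among square-integrable divergence-free planar fields. Thus $D_2[v^2]$ is approached by compactly supported fields $\mathbf H_2$, each equal to $v^2\hat{\mathbf z}$ plus such a curl. The field $(\rho_c/\rho)\mathbf H_2(\rho-\rho_c,z)$ is admissible in Eq. (3). It follows that

$$\limsup\frac{\mathcal E}{2\pi\rho_c}\le\mathcal E_2[v]+2\pi^2\theta'^2\nu^3<0.$$

*No binding for $s\ge\theta'm$ with $\theta'>\theta$.* Choose $\delta>0$ with $(1-\delta)\theta'^2>\Theta(\delta)/2\pi^2$. We localize with a sliding cutoff, in the spirit of Ref. [18]. For small $\eta$, let $0\le\chi\le1$ be smooth and supported in $(0,\eta)$, with $\int\chi^5\ge(1-\eta)\eta$. Put

$$\chi_t=\chi(\ln\rho-t),\qquad v_t=\chi_t\psi,\qquad\nu_t=\int v_t^2\,d\rho\,dz\le\frac{me^{-t}}{2\pi}.$$

Write $\overline X=\eta^{-1}\int2\pi e^tX_t\,dt$. Up to factors $1+O(\eta)$, the averages of $\int v_t^4$, $\int|v_t|^5$ and $e^{-2t}\nu_t$ equal $\int|u|^4$, $\int|u|^5$ and $\int|u|^2/\rho^2$. Differentiating the cutoff gives

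$$\overline{\int|\nabla v_t|^2}\le[1+O(\eta)]\int|\nabla\psi|^2+C_\eta\overline{e^{-2t}\nu_t}.$$

For the DDI, let $\mathbf H$ be the minimizing field in Eq. (3), which is cylindrically symmetric. In the $(\rho,z)$ plane,

$$\partial_zv_t^2=\nabla\cdot(\chi_t^2\mathbf H)+\left(\chi_t^2/\rho-\partial_\rho\chi_t^2\right)H_\rho.$$

The last term is bounded by $C_\eta e^{-t}|\mathbf H|$ and is supported in the strip $t<\ln\rho<t+\eta$. We use this identity for wave numbers above $C_\eta e^{-t}/\eta$. For the lower wave numbers we bound the Fourier transform of $v_t^2$ by $\nu_t$. This gives

$$D_2[v_t^2]\le(1+\eta)^2\int_{\rm strip}|\mathbf H|^2d\rho\,dz+C_\eta'e^{-2t}\nu_t^2.$$

The first term averages to at most $[1+O(\eta)]D[n]$. For a sufficiently small fixed $\eta$ we therefore have $\mathcal E[u]\ge\overline Y$, where for $t\ge0$

$$Y_t=\mathcal E_2^\delta[v_t]+\left[\tfrac{1-\delta}2s^2-C(1+\nu_t)\right]e^{-2t}\nu_t.$$

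For $t<0$ we use the same expression without $D_2$ and without the $\nu_t$ inside the square brackets.

When $t\ge0$, the definition of $\Theta$ and the bound on $\nu_t$ give

$$Y_t\ge\left[\frac{1-\delta}2s^2-\frac{\Theta(\delta)m^2}{4\pi^2}-C(1+m)\right]e^{-2t}\nu_t,$$

which is nonnegative for large $m$. When $t<0$, the quartic and quintic terms are at least $-C\nu_t\ge-Ce^{-2t}\nu_t$, so again $Y_t\ge0$. Hence $E_s(m)=0$, which completes the proof.

By Sec. II C, a stationary vortex droplet exists for every $s\le s_b(m)$.

## VI. Conclusions

We have determined the fission and evaporation boundaries of large dipolar vortex droplets for every $\epsilon_{dd}>1$. This extends the $s=0,1$ analysis of Ref. [7] to arbitrary charge, and shows that the positive fission energies found there do not persist at large $N$. The phase diagram has three regions.

| Charge | Behaviour |
|---|---|
| $s<s_f\propto N^{1/7}(\ln N)^{-1/14}$ | Self-bound, with equal fission energetically forbidden |
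| $s_f\le s\le s_b\simeq\theta N/N_0$ | Self-bound, with equal fission energetically allowed |
| $s>s_b$ | No state of charge $s$ with negative energy |

Several questions remain open. Our formulas are asymptotic, so the atom number at which the $s=1$ fission energy changes sign still requires computation. The method of Ref. [7] is suited to this, and Eq. (15) provides an initial state. The coefficient $\theta$ is characterized by Eq. (31) but has not been evaluated. We have not determined the energy for $s_f\ll s\ll N$. Finally, a negative fission energy does not establish Bogoliubov stability of the straight vortex line or exclude the emission of small fragments.
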